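\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{d_{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Invasion fronts and their monotonicity in time:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berestycki and Hamel that invasion
fronts connecting two weakly stable states are increasing in time, for
reaction-diffusion-advection equations in general unbounded domains with
oblique boundary conditions. The moving interfaces are replaced by the time at
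which the front reaches each point. All uniform estimates are then made at a
fixed point of the domain, and they follow from one explicit barrier. Three
geometric hypotheses of the original statement are not needed. The same
argument gives the uniqueness of the speed of almost planar invasions and their
comparison up to time shifts.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{intro}

We begin by recalling the framework of generalized transition waves. Next we
state the monotonicity theorem and its companion on almost planar fronts. The
section ends with a discussion of earlier work and of the method.

\subsection{Transition waves and invasions}

A traveling front $\phi(x\cdot e-ct)$ of the equation $u_t=\Delta u+f(u)$, with
a decreasing profile and a positive speed, is increasing in time. In a
heterogeneous medium a front has in general neither a profile nor a speed.
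Berestycki and Hamel \cite{bh1,bh2} introduced a notion of front adapted to such
media, and showed that time monotonicity survives in great generality. Their
setting is the scalar problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=Lu+f(t,x,u) & \hbox{in }\R\times\Omega,\\[3pt]
\mu(x)\cdot\nabla u=0 & \hbox{on }\R\times\partial\Omega,
\end{array}\right.
\qquad Lu=\nabla\cdot(A(x)\nabla u)+q(x)\cdot\nabla u.
\end{equation}
The domain $\Omega\subset\R^N$ is open, connected and globally of class
$C^{2,\beta}$ for some $\beta>0$. This means that, in a ball of fixed radius
around any boundary point, it is a rotated epigraph whose $C^{2,\beta}$ norm is
bounded independently of the point. We write $\nu$ for the outward unit normal,
$\dO$ for the geodesic distance in $\Ob$, and $B(y,r)$ for open Euclidean balls.

H\"older norms are global and include the sup norm. We assume that
$A\in C^{1,\beta}(\Ob)$, that $A\xi\cdot\xi\ge\alpha|\xi|^2$ for some $\alpha>0$,
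and that $q\in C^{0,\beta}(\Ob)$. The unit vector field
$\mu\in C^{0,\beta}(\partial\Omega)$ satisfies $\mu\cdot\nu\ge\theta$ for some
$\theta\in(0,1]$. The function $f$ is $C^{0,\beta}$ in $(t,x)$ and Lipschitz
continuous in $u$, uniformly on $\R\times\Ob\times[-M,M]$ for each $M>0$. All
solutions are classical, bounded and defined in $\R\times\Ob$.

For each $t\in\R$, let $\Omega^-_t$ and $\Omega^+_t$ be disjoint nonempty open
subsets of $\Omega$ such that
\begin{equation}\label{sets}
\partial\Omega^-_t\cap\Omega=\partial\Omega^+_t\cap\Omega=:\Gamma_t,\qquad
\Omega=\Omega^-_t\cup\Gamma_t\cup\Omega^+_t,\qquad
\sup_{x\in\Omega^\pm_t}\dO(x,\Gamma_t)=+\infty.
\end{equation}
The interfaces $\Gamma_t$ are nonempty because $\Omega$ is connected.

\begin{defi}\label{def}
Let $p^\pm$ be two solutions of \eqref{eq}. A solution $u$ is an {\rm invasion of
$p^-$ by $p^+$} if there are sets as in \eqref{sets} such that
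\begin{equation}\label{front}
u(t,x)-p^\pm(t,x)\to0\ \hbox{ as }\dO(x,\Gamma_t)\to+\infty\hbox{ with }
x\in\overline{\Omega^\pm_t},\ \hbox{ uniformly in }t,
\end{equation}
and
\begin{equation}\label{inv}
\Omega^+_s\subset\Omega^+_t\ \hbox{ for }s\le t,\qquad
\dO(\Gamma_t,\Gamma_s)\to+\infty\ \hbox{ as }|t-s|\to+\infty.
\end{equation}
\end{defi}

\subsection{Qualitative properties}

The main result is Theorem~1.10 of \cite{bh2}. All numbers quoted from
\cite{bh2} refer to its arXiv version.

\begin{theo}\label{th1}
Assume that $f$ and $p^\pm$ are nondecreasing in $t$, that
\begin{equation}\label{kappa}
\kappa:=\inf_{\R\times\Ob}\,(p^+-p^-)>0,
\end{equation}
and that, for some $\delta>0$ and all $(t,x)\in\R\times\Ob$,
\begin{equation}\label{stable}
f(t,x,\cdot)\hbox{ is nonincreasing in }(-\infty,p^-(t,x)+\delta]
\hbox{ and in }[p^+(t,x)-\delta,+\infty).
\end{equation}
Then every invasion $u$ of $p^-$ by $p^+$ satisfies $p^-<u<p^+$ in
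$\R\times\Ob$ and is strictly increasing in $t$.
\end{theo}

In \cite{bh2} the interfaces obey three more conditions, numbered there (1.4),
(1.5) and (1.7). Points of $\Omega^\pm_t$ far from $\Gamma_t$ can be found within
a uniform distance of each point of $\Gamma_t$; the set $\Gamma_t$ is covered by
a bounded number of graphs; and $\Gamma_t$ stays within a bounded distance of
$\Gamma_{t-\tau}$ for some $\tau>0$. None of them is assumed here, so
Theorem~\ref{th1} contains the original statement.

The same tools yield Theorem~1.11 of \cite{bh2}, on almost planar fronts.

\begin{theo}\label{th2}
Assume \eqref{kappa} and \eqref{stable}, with $f$ and $p^\pm$ independent of $t$.
Let $u$ and $\wt u$ be invasions of $p^-$ by $p^+$ associated with the sets
$$\Omega^\pm_t=\{x\in\Omega;\ \pm(x\cdot e-\xi_t)<0\},\qquad
\wt\Omega^\pm_t=\{x\in\Omega;\ \pm(x\cdot e-\wt\xi_t)<0\},$$
where $e$ is a unit vector. Assume that, for some $c,\wt c,C\ge0$ and all
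$t,s\in\R$,
\begin{equation}\label{speed}
\big|\dO(\Gamma_t,\Gamma_s)-c|t-s|\big|\le C,\qquad
\big|\dO(\wt\Gamma_t,\wt\Gamma_s)-\wt c\,|t-s|\big|\le C.
\end{equation}
Then $c=\wt c$, and there is a smallest $s^*\in\R$ such that
$\wt u(\cdot+s^*,\cdot)\ge u$ in $\R\times\Ob$. This inequality is either strict
everywhere or an identity. Moreover, $\wt u(t_n+s^*,x_n)-u(t_n,x_n)\to0$ along a
sequence for which $\dO(x_n,\Gamma_{t_n})$ is bounded.
\end{theo}

\subsection{Earlier work and method of proof}

The closest work is the original proof \cite[Section~4]{bh2}, which adapts the
sliding method of Berestycki and Nirenberg \cite{bn} to the time variable. It
rests on three separate comparison arguments: one for the bounds $p^-<u<p^+$, one
ahead of the interface and one behind it. Each of them carries the smallness of a
nonnegative function across the domain, along geodesic paths or chains of
cylinders adapted to the moving interfaces. The last two are run again in the
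sliding step. The three extra geometric conditions accompany this
construction, two of them being used to build the paths.

Later monotonicity results concern more particular equations, under other
hypotheses on the solution. Guo and Hamel \cite{gh} treated homogeneous bistable
fronts in $\R^N$ with nonzero mean speed. Zlato\v s \cite{z} treated
heterogeneous reactions in $\R^N$, and observed that the transition seen from a
fixed point has a bounded duration. For homogeneous equations, Wang \cite{w}
described level sets as graphs in the time direction.

The proof below never moves in space. By \eqref{inv}, each point $x$ has an
arrival time $T(x)$, and $u$ is close to $p^\pm$ outside a strip
$|t-T(x)|\le R$. A lower bound for a nonnegative supersolution can be carried
across this strip along the line $\R\times\{x\}$, whatever the function $T$ looks
like. This gives a single comparison lemma, which replaces the three arguments
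above. It also gives a direct lower bound for $u(t+s,x)-u(t,x)$, which closes the
sliding argument.

Several ingredients are borrowed. Sliding in time, iterating the critical shift,
and the change of time scale in Section~\ref{sec4} come from \cite{bh2}. The
barrier of Lemma~\ref{persist} is the classical one from the proof of the
parabolic strong maximum principle (see \cite[Chapter~II]{l1}), placed so that it
respects the oblique condition. Applying a growth estimate to the difference
between a subsolution and its supremum is a known way to prove maximum principles
in narrow domains, see Cabr\'e \cite{c}. Here the strip is narrow in time.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains the construction
of the arrival time and the barrier estimate. Theorem~\ref{th1} is proved in
Section~\ref{sec3}. Section~\ref{sec4}, which is not needed for
Theorem~\ref{th1}, contains the proof of Theorem~\ref{th2}.

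\section{Arrival times and persistence of positivity}\label{sec2}

This section provides one geometric lemma and one linear estimate. We call a
function {\it regular} if it is bounded and uniformly continuous, is $C^1$ in $t$
and $C^2$ in $x$ inside $\Omega$, is $C^1$ in $x$ up to $\partial\Omega$, and
satisfies the boundary condition in \eqref{eq}. Only the following standard facts
are used without proof.

\begin{itemize}
\item[(F1)] {\it Smoothness of the domain.} There is $\rho_0>0$ such that
$B(x-\rho_0\nu(x),\rho_0)\subset\Omega$ and
$B(x+\rho_0\nu(x),\rho_0)\cap\Omega=\emptyset$ for all $x\in\partial\Omega$. The
distance $\dO$ is continuous, and each point of $\Ob$ has arbitrarily small
neighborhoods whose intersection with $\Omega$ is connected.

\item[(F2)] {\it H\"older estimate} \cite{l1,l2}. If $w$ is a bounded classical
solution of $w_t-Lw=h$ in $\R\times\Omega$ with $h$ bounded and
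$\mu\cdot\nabla w=0$ on $\R\times\partial\Omega$, then $w$ is uniformly H\"older
continuous in $\R\times\Ob$. In particular, bounded solutions of \eqref{eq} are
regular. (The original proof uses global bounds on their derivatives as well.)

\item[(F3)] {\it Strong maximum principle and Hopf lemma} \cite[Chapter~3]{pw}. If
$z\ge0$ is regular, if $z_t-Lz\ge-Kz$ in $\R\times\Omega$ for a constant $K$, and
if $z$ vanishes at $(t_0,x_0)\in\R\times\Ob$, then $z\equiv0$ in
$(-\infty,t_0]\times\Ob$.
\end{itemize}

\subsection{The arrival time of an invasion}

\begin{lem}\label{arrival}
Let $u$ be an invasion of $p^-$ by $p^+$. Then
$T(x):=\inf\big\{t\in\R;\ x\in\overline{\Omega^+_t}\big\}$ is finite for each
$x\in\Omega$, and
\begin{equation}\label{T}
u(t,x)-p^\pm(t,x)\to0\ \hbox{ as }t-T(x)\to\pm\infty,\ \hbox{ uniformly in }
x\in\Omega.
\end{equation}
\end{lem}

\noindent{\bf Proof.} The closed sets $\overline{\Omega^+_s}$ and
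$\overline{\Omega^-_s}$ cover $\Ob$, and by (F1) their intersection is
$\overline{\Gamma_s}$. Hence a path in $\Ob$ from one to the other meets
$\overline{\Gamma_s}$. If $\pm(t-s)\ge0$, then $\Omega^\pm_s\subset\Omega^\pm_t$
and $\Gamma_t\subset\overline{\Omega^\mp_t}\subset\overline{\Omega^\mp_s}$.
Therefore
\begin{equation}\label{cross}
x\in\overline{\Omega^\pm_s}\hbox{ and }\pm(t-s)\ge0\quad\Longrightarrow\quad
x\in\overline{\Omega^\pm_t}\hbox{ and }\dO(x,\Gamma_t)\ge\dO(\Gamma_s,\Gamma_t).
\end{equation}
Take $t=0$. By \eqref{inv}, a given point $x$ cannot lie in
$\overline{\Omega^+_s}$ for $s$ very negative, nor in $\overline{\Omega^-_s}$ for
$s$ very large. So $T(x)$ is finite. Now \eqref{cross} applies with $s=T(x)\pm1$,
and \eqref{T} follows from \eqref{inv} and \eqref{front}.\hfill$\Box$

\medskip
No regularity of $T$, not even measurability, will be needed.

\subsection{A lower bound at a fixed point}

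\begin{lem}\label{persist}
Let $I$ be a closed interval and let $K,\eta,R>0$. Let $z\ge0$ be regular in
$I\times\Ob$, with $z_t-Lz\ge-Kz$ at all points of $I\times\Omega$ where $z<\eta$.
Then there is $\gamma>0$ such that, for all $x_0\in\Ob$ and all $t_0,t_1\in I$
with $0\le t_1-t_0\le R$,
$$z(t_0,x_0)\ge\eta\quad\Longrightarrow\quad z(t_1,x_0)\ge\gamma.$$
\end{lem}

\noindent{\bf Proof.} Fix $\rho\in(0,\rho_0]$ such that
$|z(t,x)-z(t,x')|\le\eta/2$ whenever $|x-x'|\le3\rho$. Suppose that
$z(t_0,x_0)\ge\eta$. By (F1), $x_0$ lies in the closure of a ball
$B(y,\rho)\subset\Omega$. We enlarge this ball slightly and set
$$r^2=\Big(1+\frac{\theta^2}{2}\Big)\rho^2,\qquad B=B(y,r),\qquad
\psi(x)=1-\frac{|x-y|^2}{r^2}.$$
Then $\psi(x_0)\ge\theta^2/3$. Since $r\le2\rho$, we also have
$z(t_0,\cdot)\ge\eta/2$ in $\overline B\cap\Ob$.

Let $x\in B\cap\partial\Omega$ and $\nu=\nu(x)$. The balls $B(x+\rho\nu,\rho)$ and
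$B(y,\rho)$ are disjoint, so $|x-y+\rho\nu|\ge2\rho$. By the parallelogram
identity,
$$|x-y-\rho\nu|^2=2|x-y|^2+2\rho^2-|x-y+\rho\nu|^2<2r^2-2\rho^2=\theta^2\rho^2.$$
Thus $\mu\cdot(x-y)>\rho\,\mu\cdot\nu-\theta\rho\ge0$, that is,
\begin{equation}\label{oblique}
\mu\cdot\nabla\psi<0\ \hbox{ on }B\cap\partial\Omega.
\end{equation}
In $B\cap\Omega$ we have $|\nabla\psi|^2=4(1-\psi)/r^2$, and $L\psi$ is bounded
independently of $y$. Hence, with $a=8\alpha/r^2$ and a constant $b$ independent
of $y$,
$$L(\psi^2)=2A\nabla\psi\cdot\nabla\psi+2\psi L\psi\ \ge\ a-b\psi\ \ge\
-\frac{b^2}{4a}\,\psi^2.$$
With $\Lambda=K+b^2/(4a)$, the function
$\phi=(\eta/2)\,e^{-\Lambda(t-t_0)}\psi^2$ therefore satisfies
$\phi_t-L\phi\le-K\phi$ in $B\cap\Omega$.

Suppose that $z-\phi$ has a negative minimum over
$[t_0,t_1]\times(\overline B\cap\Ob)$, reached at $(t,x)$. Then $t>t_0$, $x\in B$
and $z(t,x)<\phi(t,x)<\eta$. If $x\in\partial\Omega$, then
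$\mu\cdot\nabla(z-\phi)>0$ there by \eqref{oblique}. This is impossible at a
minimum, since $-\mu$ points into $\Omega$. If $x\in\Omega$, then
$$0\ge(\partial_t-L)(z-\phi)\ge K(\phi-z)>0$$
at $(t,x)$, which is impossible too. So
$z(t_1,x_0)\ge\phi(t_1,x_0)\ge\gamma:=\eta\,\theta^4e^{-\Lambda R}/18$.
\hfill$\Box$

\section{Monotonicity in time}\label{sec3}

In this section we prove Theorem~\ref{th1}. Its hypotheses are in force, and $T$
is the arrival time of $u$. We start with the comparison lemma, which says that
if a subsolution and a supersolution are not ordered, then the order already
fails at a point where \eqref{stable} gives no information.

\begin{lem}\label{comp}
Let $v$ and $w$ be regular functions such that $v_t-Lv\le f(t,x,v)$ and
$w_t-Lw\ge f(t,x,w)$ in $\R\times\Omega$, and
\begin{equation}\label{ends}
\limsup_{|t-T(x)|\to+\infty}\big(v(t,x)-w(t,x)\big)\le0\quad
\hbox{uniformly in }x\in\Omega.
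\end{equation}
Then either $v\le w$ in $\R\times\Ob$, or there is a point of $\R\times\Omega$ at
which
\begin{equation}\label{bad}
v>w,\qquad v>p^-+\delta\qquad\hbox{and}\qquad w<p^+-\delta.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Suppose that no point satisfies \eqref{bad} and that
$m:=\sup_{\R\times\Omega}(v-w)>0$. Wherever $v>w$, both values lie in one of the
two intervals of \eqref{stable}, so $f(t,x,v)\le f(t,x,w)$. The nonnegative
function $z=m-(v-w)$ thus satisfies $z_t-Lz\ge0$ wherever $z<m$. By \eqref{ends},
there is $R>0$ such that $z\ge m/2$ when $|t-T(x)|\ge R$. Lemma~\ref{persist},
with $\eta=m/2$ and $t_0=T(x)-R$, gives $\gamma>0$ such that $z\ge\gamma$ when
$|t-T(x)|\le R$. Hence $\inf_{\R\times\Omega}z>0$, contrary to the definition
of~$m$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th1}.} Let $K>0$ be a Lipschitz constant of
$f(t,x,\cdot)$, uniform in $(t,x)$, on an interval containing the values of $u$
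and $p^\pm$.

\smallskip
{\it Step 1: $p^-<u<p^+$.} The pairs $(v,w)=(p^-,u)$ and $(v,w)=(u,p^+)$ satisfy
\eqref{ends}, by \eqref{T} and \eqref{kappa}. Clearly neither can satisfy
\eqref{bad}. So $p^-\le u\le p^+$. If $u=p^\pm$ at some point $(t_0,x_0)$, then
$u(t_0,\cdot)\equiv p^\pm(t_0,\cdot)$ by (F3). This contradicts \eqref{front} and
\eqref{kappa}, because $\Omega^\mp_{t_0}$ contains points arbitrarily far from
$\Gamma_{t_0}$.

\smallskip
{\it Step 2: large shifts.} For $s>0$, set $u^s(t,x)=u(t+s,x)$, and let
$$S=\big\{s>0;\ u\le u^s\hbox{ in }\R\times\Ob\big\}.$$
Since $f$ is nondecreasing in $t$, we have $u^s_t-Lu^s\ge f(t,x,u^s)$. Since
$p^\pm$ are nondecreasing in $t$, \eqref{T} shows that the pair $(u,u^s)$
satisfies \eqref{ends}. Fix $R>0$ such that $|u-p^\pm|\le\delta$ when
$\pm(t-T(x))\ge R$. If $s\notin S$, Lemma~\ref{comp} provides a point
$(t,x)\in\R\times\Omega$ where $u>u^s$, $u>p^-+\delta$ and
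$u(t+s,x)<p^+(t,x)-\delta\le p^+(t+s,x)-\delta$. By the choice of $R$, at this
point
\begin{equation}\label{witness}
u>u^s,\qquad u>p^-+\delta,\qquad -R<t-T(x)<R-s.
\end{equation}
In particular, $S$ contains $[2R,+\infty)$.

\smallskip
{\it Step 3: a uniform gap.} We claim that, for all $s\in S$, $\eps>0$ and
$\ell\in\R$,
\begin{equation}\label{gap}
\inf_{E_{\eps,\ell}}\,(u^s-u)>0,\ \hbox{ where }
E_{\eps,\ell}=\big\{(t,x)\in\R\times\Omega;\ u\ge p^-+\eps,\ t-T(x)\le\ell\big\}.
\end{equation}
The function $z=u^s-u$ is nonnegative and satisfies $z_t-Lz\ge-Kz$. By \eqref{T},
there is an integer $k\ge1$ such that, for all $(t,x)\in E_{\eps,\ell}$,
$$u(t-ks,x)\le p^-(t-ks,x)+\frac\eps2\le p^-(t,x)+\frac\eps2
\le u(t,x)-\frac\eps2.$$
In other words,
$$\sum_{j=1}^kz(t-js,x)=u(t,x)-u(t-ks,x)\ge\frac\eps2.$$
One of these $k$ terms is at least $\eta=\eps/(2k)$. Lemma~\ref{persist}, on time
intervals of length at most $ks$, then gives $z(t,x)\ge\gamma$ with $\gamma>0$
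independent of $(t,x)$. This proves \eqref{gap}.

\smallskip
{\it Step 4: conclusion.} The set $S$ is nonempty and closed in $(0,+\infty)$. It
is also open. Indeed, if $s\in S$, then \eqref{gap} and the uniform continuity of
$u$ give $u^\sigma>u$ in $E_{\delta,R}$ for all $\sigma>0$ close to $s$. No point
can then satisfy \eqref{witness} with $\sigma$ in place of $s$, so $\sigma\in S$.
Therefore $S=(0,+\infty)$.

Finally, by Step~1, every point of $\R\times\Omega$ belongs to some
$E_{\eps,\ell}$. So \eqref{gap} gives $u^s>u$ in $\R\times\Omega$ for all $s>0$,
and (F3) extends the strict inequality to $\R\times\Ob$.\hfill$\Box$

\begin{rem}{\rm
The variant stated after Theorem~1.10 in \cite{bh2} is covered too. There
$p^-<u<p^+$ is assumed, and \eqref{stable} is required only in $[p^-,p^-+\delta]$
and $[p^+-\delta,p^+]$. Step~1 is then unnecessary, and Lemma~\ref{comp} uses
\eqref{stable} only at points where $p^-\le u^s<u\le p^+$.}
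\end{rem}

\section{Uniqueness of the speed and comparison of almost planar invasions}
\label{sec4}

We now derive Theorem~\ref{th2}. We need the usual comparison principle for the
Cauchy problem, which also follows from Lemma~\ref{persist}.

\begin{lem}\label{cauchy}
If $v$ and $w$ solve \eqref{eq} and $v(t_0,\cdot)\le w(t_0,\cdot)$, then $v\le w$
for $t\ge t_0$.
\end{lem}

\noindent{\bf Proof.} For $K$ large, $h=e^{-K(t-t_0)}(v-w)$ satisfies
$h_t-Lh\le0$ wherever $h>0$. Suppose that $m=\sup_{[t_0,t_1]\times\Ob}h>0$ for
some $t_1>t_0$. Lemma~\ref{persist}, with $I=[t_0,t_1]$, $z=m-h$ and $\eta=m$,
gives $\inf z>0$, a contradiction.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th2}.} By \eqref{inv} and \eqref{speed}, $c$
and $\wt c$ are positive. The arrival times of $u$ and $\wt u$ are
$T(x)=\inf\{t;\ \xi_t\ge x\cdot e\}$ and
$\wt T(x)=\inf\{t;\ \wt\xi_t\ge x\cdot e\}$. Both are nondecreasing functions of
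$x\cdot e$.

\smallskip
{\it Step 1: $cT-\wt c\,\wt T$ is bounded.} Let $x,y\in\Omega$ with
$x\cdot e\le y\cdot e$. We claim that
\begin{equation}\label{TT}
c\,\big(T(y)-T(x)-2\big)\le\wt c\,\big(\wt T(y)-\wt T(x)+2\big)+2C.
\end{equation}
Set $t=T(x)+1$ and $t'=T(y)-1$. The claim is obvious if $t>t'$, so let $t\le t'$.
Since $\wt\xi_{\wt T(x)-1}\le x\cdot e\le\xi_t$ and
$\xi_{t'}\le y\cdot e\le\wt\xi_{\wt T(y)+1}$, we have
$$\wt\Gamma_{\wt T(x)-1}\subset\overline{\Omega^+_t}\subset
\overline{\Omega^+_{t'}},\qquad
\wt\Gamma_{\wt T(y)+1}\subset\overline{\Omega^-_{t'}}\subset
\overline{\Omega^-_t}.$$
Every path between these two interfaces therefore meets both
$\overline{\Gamma_t}$ and $\overline{\Gamma_{t'}}$. Thus
$\dO(\Gamma_t,\Gamma_{t'})\le\dO(\wt\Gamma_{\wt T(x)-1},\wt\Gamma_{\wt T(y)+1})$,
and \eqref{speed} gives \eqref{TT}. Exchanging $u$ and $\wt u$, we conclude that
$cT-\wt c\,\wt T$ has bounded oscillation in $\Omega$.

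\smallskip
{\it Step 2: $c=\wt c$.} By symmetry, we may assume that $\lambda=c/\wt c\ge1$.
For $s\in\R$, let $w(t,x)=\wt u(\lambda t+s,x)$. Theorem~\ref{th1} gives
$\wt u_t\ge0$, so $w_t-Lw\ge f(x,w)$. By Step~1,
$$\lambda t+s-\wt T(x)=\lambda\,(t-T(x))+s+O(1).$$
Hence the pair $(u,w)$ satisfies \eqref{ends}. Where $u>p^-+\delta$, the quantity
$t-T(x)$ is bounded from below, so $w\ge p^+-\delta$ there if $s$ is large. For
such an $s$, Lemma~\ref{comp} yields
\begin{equation}\label{large}
u(t,x)\le\wt u(\lambda t+s,x)\ \hbox{ in }\R\times\Ob.
\end{equation}
Taking $t=0$ and using Lemma~\ref{cauchy}, we get $u(t,x)\le\wt u(t+s,x)$ for all
$t\ge0$.

Pick $x_n\in\Omega^-_n$, so that $T(x_n)\ge n$. Let $t_n=T(x_n)+R$, with $R>0$ so
large that $u(t_n,x_n)\ge p^+(x_n)-\kappa/2$ for all $n$. If $\lambda>1$, then
$$t_n+s-\wt T(x_n)=(1-\lambda)\,T(x_n)+O(1)\to-\infty,$$
so $\wt u(t_n+s,x_n)-p^-(x_n)\to0$. This contradicts \eqref{kappa}. Hence
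$\lambda=1$.

\smallskip
{\it Step 3: the smallest shift.} Write $\wt u^s=\wt u(\cdot+s,\cdot)$. The set of
all $s$ with $u\le\wt u^s$ is closed, and it is nonempty by \eqref{large}. It is
bounded from below, because $\wt u(s,x)\to p^-(x)<u(0,x)$ as $s\to-\infty$ for
$x\in\Omega$. Let $s^*$ be its minimum. For $n\ge1$, Lemma~\ref{comp} provides a
point $(t_n,x_n)$ at which the pair $(u,\wt u^{s^*-1/n})$ satisfies \eqref{bad}.
At these points, by uniform continuity,
$$0\le\wt u^{s^*}-u\le\wt u^{s^*}-\wt u^{s^*-1/n}\to0
\qquad\hbox{and}\qquad p^-+\delta<u\le p^+-\delta+o(1).$$
By \eqref{front}, the last inequalities force $\dO(x_n,\Gamma_{t_n})$ to be
bounded.

Lastly, if $\wt u^{s^*}=u$ at some point $(t_0,x_0)$, then the two solutions
coincide for $t\le t_0$ by (F3), and for $t\ge t_0$ by Lemma~\ref{cauchy}.
\hfill$\Box$

\end{document}
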